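\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand{\labelenumi}{\rm (\roman{enumi})}

\begin{document}

\title{Sums of four shifted squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that four variables suffice in Waring's problem with shifts for squares: if one of $\xi_1,\ldots,\xi_4$ is irrational, then the gaps between the values of $(v_1-\xi_1)^2+\cdots+(v_4-\xi_4)^2$ at integer points tend to zero. Five variables were previously required. We also determine exactly for which shifts the number of values in every window of fixed length is asymptotic to the volume of the corresponding shell, and we obtain a power saving for Diophantine shifts. These results follow from a version of Kloosterman's refinement of the circle method that applies to inequalities and is uniform in the shift.
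\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a real analogue of Lagrange's four-square theorem. Given $\xi\in\R^s\setminus\Q^s$ and $h>0$, one asks whether the inequality
\begin{equation}\label{ineq}
\big|(v_1-\xi_1)^2+\cdots+(v_s-\xi_s)^2-T\big|<h
\end{equation}
has a solution in integers $v_i>\xi_i$ for every sufficiently large real $T$. This is the quadratic case of Waring's problem with shifts, formulated by Chow \cite{Chow15,Chow16}; see also Biggs \cite{Biggs} for higher powers. Following \cite{Chow16}, let $s_1(2)$ be the least number of variables from which on the answer is positive for all $\xi$ and $h$. Chow observed that the Davenport--Heilbronn method gives $s_1(2)\leq5$, together with an asymptotic formula in five variables. Two variables are not enough, since they produce only $O(T)$ values below $T$.

Five variables is also the range in which Davenport and Lewis \cite{DL} conjectured that the gaps between values of an irrational positive definite form tend to zero. Their conjecture was proved by Bentkus and G\"otze \cite{BG} in nine or more variables and by G\"otze \cite{Gotze} in general; see also \cite{BGHM}. For indefinite inhomogeneous forms three variables suffice, by work of Margulis and Mohammadi \cite{MM}. Marklof \cite{Marklof03,Marklof02} determined the pair correlation of sums of shifted squares under Diophantine conditions on the shift. That statistic involves an average over $T$ and does not decide whether an individual window contains a value.

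We treat the case $s=4$. Throughout, $|\cdot|$ is the Euclidean norm, $\|x\|$ is the distance from $x\in\R^4$ to $\Z^4$, and $\sigma$ is the rotation-invariant probability measure on the unit sphere $S^3$. For $\cD\subset S^3$ put
\begin{equation}
N(T,h,\cD)=\#\Big\{v\in\Z^4:\ \big||v-\xi|^2-T\big|<h,\ \frac{v-\xi}{|v-\xi|}\in\cD\Big\},
\end{equation}
and write $N(T,h)=N(T,h,S^3)$. For $T>h$, the region in which we count has volume $2\pi^2hT\sigma(\cD)$.

\subsection{Solubility}

Our first result says that, asymptotically, there are never fewer solutions than the volume predicts.

\begin{thm}\label{thm:lower}
Let $\xi\in\R^4\setminus\Q^4$, $h>0$, and let $\cD\subset S^3$ be open. Then
\begin{equation}
\liminf_{T\to\infty}\frac{N(T,h,\cD)}{2\pi^2hT}\geq\sigma(\cD).
\end{equation}
\end{thm}

Taking for $\cD$ the set of unit vectors with positive coordinates, we obtain the following.

\begin{cor}
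For $s=4$, every $\xi\notin\Q^4$ and every $h>0$, the inequality \eqref{ineq} is soluble in integers $v_i>\xi_i$ for all sufficiently large $T$. Thus $s_1(2)\leq4$.
\end{cor}

Irrationality is necessary here, because for rational $\xi$ the values lie in an arithmetic progression. Whether $s_1(2)$ equals $3$ or $4$ remains open.

\subsection{The asymptotic formula}

In five variables the volume asymptotic holds for every irrational shift. In four variables it does not, and we can describe the exceptions exactly. Let $\varphi$ denote Euler's function.

\begin{thm}\label{thm:criterion}
For $\xi\in\R^4\setminus\Q^4$ the following are equivalent.
\begin{enumerate}
\item For every $h>0$ we have $N(T,h)\sim2\pi^2hT$ as $T\to\infty$.
\item As $r\to\infty$ through the integers,
\begin{equation}\label{criterion}
\Lambda_\xi(r):=\frac{\varphi(r)}{r^2}\,\log\log\frac{3}{\|r\xi\|}\to0 .
\end{equation}
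\end{enumerate}
When they hold, $N(T,h,\cD)/T\to2\pi^2h\,\sigma(\cD)$ for every $\cD$ whose boundary has measure zero.
\end{thm}

{\em Example 1.} Condition \eqref{criterion} holds if $\|r\xi\|\geq\exp(-\exp\sqrt r\,)$ for all large $r$. It therefore admits many Liouville vectors.

{\em Example 2.} Let $n_1=1$, $n_{k+1}=2^{2^{n_k}}$ and $\xi=(\sum_k2^{-n_k},0,0,0)$. Then $\Lambda_\xi(2^{n_k})\to\frac12\log2$, so the asymptotic formula fails for some $h$.

\smallskip
The pattern resembles that of homogeneous forms of signature $(2,2)$. There the exact lower bound of Dani and Margulis \cite{DM} holds for all irrational forms, while the upper bound can fail for extremely well approximable ones \cite{EMM}.

\subsection{Shrinking windows}

Under a Diophantine condition, the window may shrink at a polynomial rate.

\begin{thm}\label{thm:power}
For each $\kappa>0$ there is $\delta(\kappa)>0$ with the following property. If $\inf_{r\geq1}r^\kappa\|r\xi\|>0$, then
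\begin{equation}
N(T,h)=2\pi^2hT+O_{\xi,\kappa}\big(T^{1-\delta(\kappa)}\big)
\end{equation}
uniformly for $0<h\leq1$ and $T\geq1$. In particular, consecutive values of $|v-\xi|^2$ near $T$ differ by $O(T^{-\delta(\kappa)})$.
\end{thm}

The hypothesis holds as soon as one coordinate of $\xi$ is Diophantine, for instance when $\xi=(\sqrt2,0,0,0)$. The exponent $\delta(\kappa)$ is effective but small, and we have not tried to optimise it.

\subsection{The method}

In four variables, estimating the minor arcs by absolute values gives a bound no smaller than the main term. For equations this was overcome by Kloosterman \cite{Kloosterman}, who summed the contributions of the fractions $a/q$ over $a$ modulo $q$. When $\xi$ is irrational these contributions are not periodic in $a$: they involve Gauss sums whose linear term is an integer vector close to $2a\xi$.

We compare instead fractions that are close together on the real line. After an application of Cauchy's inequality, a reciprocity identity separates the product of two Gauss sums into a factor of small period and a smooth factor. The shift then enters only through a linear phase in the top row of a matrix in $\SL_2(\Z)$. Weil's bound shows that any such phase is independent of the ratio $q/a$, and the cancellation comes from integrating in that ratio.

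In dynamical terms, we bound a twisted horocycle average of a theta function on a space of affine lattices. The connection between shifted squares and such spaces is due to Marklof \cite{Marklof03,Marklof02}. Differencing along a horocycle to handle a twist is an idea of Venkatesh \cite{Venkatesh}. Kloosterman sums were used for horocycles on these spaces by Str\"ombergsson \cite{Str} and by Str\"ombergsson and Vishe \cite{SV}. We use these ideas in an explicit arithmetic form, and the only deep input is Weil's bound.

\subsection*{Plan of the paper}

Section~\ref{sec:matrices} proves the estimate for sums over $\SL_2(\Z)$. Section~\ref{sec:main} states the central result, Theorem~\ref{thm:uniform}, and divides its proof into three steps, which occupy Sections~\ref{sec:expansion}--\ref{sec:small}. Section~\ref{sec:series} studies short averages of the singular series. Theorems~\ref{thm:lower}, \ref{thm:criterion} and~\ref{thm:power} are deduced in Section~\ref{sec:proofs}.

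We write $e(x)=e^{2\pi ix}$ and $\widehat\psi(t)=\int\psi(x)e(-t\cdot x)\,dx$. An estimate containing the exponent $A$ holds for every fixed $A>0$, with a constant depending on $A$.

\section{Sums over unimodular matrices with a linear phase}\label{sec:matrices}

We write elements of $\SL_2(\Z)$ as $\gamma=\left(\begin{smallmatrix}a&b\\q&d\end{smallmatrix}\right)$. For the Kloosterman sum $\Kl(m,n;k)=\sum_{xy\equiv1\,(k)}e((mx+ny)/k)$ we use Weil's bound \cite[Cor.~11.12]{IK} in the form
\begin{equation}\label{weil}
\Kl(m,n;k)\ll k^{2/3}\gcd(n,k)^{1/2}.
\end{equation}

\begin{lem}\label{lem:matrices}
Let $\gamma_0\in\SL_2(\Z)$ and $M,R\geq1$. Let $\Phi\in C_c^4(\R^3)$ be supported in $(0,M]\times[-M,M]^2$. Then, uniformly in $\alpha,\beta\in\R$,
\begin{multline}\label{matrices}
\sum_{\substack{\gamma\equiv\gamma_0\,(4)\\a>0}}e(\alpha a+\beta b)\,\Phi\Big(\frac aR,\frac bR,\frac qa\Big)\\
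=\frac14\sum_{(a,b)}e(\alpha a+\beta b)\int_\R\Phi\Big(\frac aR,\frac bR,\tau\Big)d\tau+O\big(M^4\|\Phi\|_{C^4}R^{5/3}\big),
\end{multline}
where $(a,b)$ runs over the distinct top rows of the matrices on the left.
\end{lem}

\begin{proof}
Let $a_0,b_0,q_0,d_0$ be the entries of $\gamma_0$, and fix $a\equiv a_0\pmod4$ with $0<a\leq MR$. The pairs $(b,q)$ that occur are those with
\[
b\equiv b_0,\quad q\equiv q_0\pmod 4,\qquad bq\equiv ad_0-1\pmod{4a}.
\]
They form a set $E_a$ of classes modulo $4a$. Put
\[
K_a(m,n)=\sum_{(b,q)\in E_a}e\Big(\frac{mb+nq}{4a}\Big).
\]
If $a$ is odd, the Chinese remainder theorem gives $|K_a(m,n)|=|\Kl(\bar4m,-\bar4n;a)|$. If $a$ is even, then $ad_0-1$ is a unit modulo $4a$. Detecting the two congruences modulo $4$ by additive characters, we get
\[
|K_a(m,n)|\leq\max_{i,i'\in\Z}\big|\Kl\big(m+ia,(ad_0-1)(n+i'a);4a\big)\big|,
\]
and here $\gcd(n+i'a,4a)\leq4\gcd(n,a)$. In both cases \eqref{weil} yields $K_a(m,n)\ll a^{2/3}|n|^{1/2}$ for $n\neq0$.

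By Poisson summation in $(b,q)$, the terms of \eqref{matrices} with the given $a$ add up to
\[
e(\alpha a)\,\frac{R}{16a}\sum_{m,n\in\Z}K_a(m,n)\,\widehat\Phi\Big(\frac aR;\,R\Big(\frac m{4a}-\beta\Big),\frac n4\Big),
\]
where the Fourier transform is taken in the last two variables. The top row determines $(q,d)$ up to integer multiples of $4(a,b)$, so each admissible $b$ corresponds to exactly one class of $q$ modulo $4a$. Hence the terms with $n=0$ give the main term, by Poisson summation in $b$ alone.

For the other terms we use $\widehat\Phi(x;y_1,y_2)\ll M^2\|\Phi\|_{C^4}(1+|y_1|)^{-2}(1+|y_2|)^{-2}$. Their total is
\[
\ll M^2\|\Phi\|_{C^4}\sum_{a\leq MR}\frac Ra\Big(1+\frac aR\Big)a^{2/3}\ll M^4\|\Phi\|_{C^4}R^{5/3}.\qedhere
\]
\end{proof}

\section{An asymptotic formula uniform in the shift}\label{sec:main}

Fix a small $\delta>0$. For large $T$ put
\begin{equation}
R=\sqrt T,\qquad X=R^\delta,\qquad Y=X^{17},\qquad\zeta=2\xi .
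\end{equation}
Fix $w\in C_c^\infty(\R^4)$. Let $\psi$ be smooth, supported in a fixed interval $[-h_0,h_0]$, and such that $|\psi^{(k)}|\leq C_kX^k$ for all $k\geq0$. We allow $\psi$ to depend on $T$. Integration by parts gives
\begin{equation}\label{psihat}
\widehat\psi^{(k)}(t)\ll_k(1+|t|/X)^{-A}.
\end{equation}
We study the weighted count
\begin{equation}
\cN=\sum_{v\in\Z^4}w\Big(\frac{v-\xi}R\Big)\,\psi\big(|v-\xi|^2-T\big).
\end{equation}
Until the end of Section~\ref{sec:small}, implied constants may depend on $\delta,w,h_0$ and the $C_k$, but not on $\xi$.

We call $(p,r)\in\Z^4\times\Z$ a \emph{resonance} at $T$ if
\begin{equation}\label{resonance}
\gcd(p_1,\ldots,p_4,r)=1,\qquad1\leq r\leq X^7,\qquad|\theta|\leq X^7/R,\quad\text{where }\theta=\zeta-\frac pr .
\end{equation}
To such a pair we attach the polynomials $f(v)=r|v|^2-p\cdot v$ and $m(n)=4rn+|p|^2$. For integers $n$ with $m(n)>0$ we define the singular series
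\begin{equation}\label{series}
\fS(n)=\sum_{\substack{q\geq1\\\gcd(q,r)=1}}A_q(n),\qquad
A_q(n)=\frac1{q^4}\sum_{\substack{j\bmod q\\\gcd(j,q)=1}}\ \sum_{v\in(\Z/q\Z)^4}e\Big(\frac{j(f(v)-n)}q\Big).
\end{equation}
It converges absolutely and is non-negative, by Lemma~\ref{lem:series} below.

\begin{thm}\label{thm:uniform}
There is an absolute constant $\delta_0>0$ such that, for $0<\delta\leq\delta_0$ and large $T$, the following hold uniformly in $\xi\in\R^4$.
\begin{enumerate}
\item If there is no resonance at $T$, then
\begin{equation}\label{nonres}
\frac{\cN}T=\pi^2\int_{S^3}w\,d\sigma\int_\R\psi+O(X^{-1}).
\end{equation}
\item If $(p,r)$ is a resonance at $T$ and $s(u)=rT+f(\xi)+rR\,\theta\cdot u$, then
\begin{equation}\label{res}
\frac{\cN}T=\pi^2\int_{S^3}w(u)\,\frac1r\sum_{n\in\Z}\fS(n)\,\psi\Big(\frac{n-s(u)}r\Big)\,d\sigma(u)+O(X^{-1}).
\end{equation}
\end{enumerate}
\end{thm}

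\begin{rem}\label{rem:size}
Since $4rf(\xi)+|p|^2=r^2|\theta|^2$, every $n$ with $|n-s(u)|\leq h_0r$ satisfies $m(n)=4r^2(T+O(X^7))$. In particular $0<m(n)\leq R^3$ for all $n$ that contribute to \eqref{res}.
\end{rem}

The proof has three steps.

\subsection*{Step A: Expansion over fractions}

For coprime $a\in\Z$ and $q\geq1$, and for $c\in\Z^4$, put
\begin{equation}\label{defG}
G(a,q,c)=\frac1{q^2}\,e\Big(\frac{c\cdot\xi-a|\xi|^2}q\Big)\sum_{v\in(\Z/q\Z)^4}e\Big(\frac{a|v|^2-c\cdot v}q\Big).
\end{equation}
Lemma~\ref{lem:gauss} will show that $|G|\leq4$. A sum over $a,q,c$ always runs over these triples.

\begin{prop}\label{prop:expansion}
We have
\begin{equation}\label{expansion}
\frac{\cN}T=\sum_{a,q,c}\frac{G(a,q,c)}{q^2}\,e\Big(-\frac{aT}q\Big)\,W\Big(\frac aR,\frac qR,c-a\zeta\Big)+O(R^{-1}),
\end{equation}
where $W(x_1,x_2,\eta)$ is smooth for $x_2>0$ and, for $x_2\geq1/R$, satisfies
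\begin{align}
W&\ll\Big(1+\frac{|\eta|}{x_2}\Big)^{-1}\Big(1+|\eta|+x_2+\frac{|x_1|}{Xx_2}\Big)^{-A},\label{W1}\\
W&=\pi^2\,\widehat\psi\Big(\frac{x_1}{x_2}\Big)\int_{S^3}w(u)\,e\Big(\frac{\eta\cdot u}{x_2}\Big)d\sigma(u)+O(x_2).\label{W2}
\end{align}
In the region $x_2\geq1/Y$, $|x_1|\leq Y$, $|\eta|\leq Y$, its partial derivatives of order $k$ are $O_k(Y^{3k})$.
\end{prop}

Fix an even smooth function $\chi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Write the sum in \eqref{expansion} as $\cM+\cE$, by inserting the weights $\chi(Yq/R)$ and $1-\chi(Yq/R)$ respectively.

\subsection*{Step B: Large denominators}

The next estimate is the core of the paper. It requires no information about $\xi$.

\begin{prop}\label{prop:large}
There is an absolute constant $\delta_1\in(0,\frac1{30})$ with the following property. Let $2\leq Z\leq R^{\delta_1}$. Let $V(x_1,x_2,\eta)$ be smooth and supported in
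\[
Z^{-1}\leq|x_1|\leq Z,\qquad Z^{-1}\leq x_2\leq Z,\qquad|\eta|\leq Z,
\]
and suppose that its partial derivatives of each order $k\geq0$ are $O_k(Z^k)$. Then
\begin{equation}
S:=\sum_{a,q,c}G(a,q,c)\,e\Big(-\frac{aT}q\Big)\,V\Big(\frac aR,\frac qR,c-a\zeta\Big)\ll\frac TZ .
\end{equation}
\end{prop}

\begin{cor}\label{cor:large}
If $\delta\leq\delta_0:=\delta_1/51$, then $\cE\ll1/Y$.
\end{cor}

\subsection*{Step C: Small denominators}

The Diophantine properties of $\xi$ enter only in the last step.

\begin{prop}\label{prop:small}
For $\delta\leq\delta_0$, both assertions of Theorem~\ref{thm:uniform} hold with $\cM$ in place of $\cN/T$.
\end{prop}

Proposition~\ref{prop:expansion}, Corollary~\ref{cor:large} and Proposition~\ref{prop:small} together give Theorem~\ref{thm:uniform}.

\section{Expansion over fractions}\label{sec:expansion}

We begin with the evaluation of the Gauss sums.

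\begin{lem}\label{lem:gauss}
For $\gamma=\left(\begin{smallmatrix}a&b\\q&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $c\in\Z^4$ define
\[
\nu(\gamma,c)=\begin{cases}e(dq|c|^2/4)&\text{if $q$ is odd},\\-4&\text{if $q$ is even and $c_i\equiv q/2\ (\mathrm{mod}\ 2)$ for all $i$},\\0&\text{otherwise}.\end{cases}
\]
This depends only on $\gamma$ and $c$ modulo $4$. If $q\geq1$, then
\begin{equation}\label{gauss}
\sum_{v\in(\Z/q\Z)^4}e\Big(\frac{a|v|^2-c\cdot v}q\Big)=q^2\,\nu(\gamma,c)\,e\Big(-\frac{d|c|^2}{4q}\Big).
\end{equation}
If moreover $a\neq0$ and $\eta=c-a\zeta$, then
\begin{equation}\label{Gformula}
G(a,q,c)=\nu(\gamma,c)\,e\Big(-\frac{b|c|^2}{4a}\Big)\,e\Big(-\frac{|\eta|^2}{4aq}\Big).
\end{equation}
\end{lem}

\begin{proof}
The fourth power of the classical Gauss sum $\sum_{x\bmod q}e(ax^2/q)$ equals $q^2$ for odd $q$, and $-4q^2$ when $4\mid q$. For odd $q$, formula \eqref{gauss} follows by completing the square, since $d(1-q^2)/4$ is an inverse of $4a$ modulo $q$.

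For even $q$, the substitution $v_i\mapsto v_i+q/2$ shows that the sum vanishes unless $c_i\equiv q/2\pmod2$ for all $i$. Assume this. If $4\mid q$, we again complete the square. If $q=2q_1$ with $q_1$ odd, then $a|v|^2-c\cdot v$ is always even and $n=|c|^2/4$ is an odd integer. The sum is therefore
\[
16\sum_{v\in(\Z/q_1\Z)^4}e\big(\bar2(a|v|^2-c\cdot v)/q_1\big)=4q^2\,e(-\bar2dn/q_1).
\]
As $\bar2/q_1\equiv1/q+1/2\pmod1$ and $dn$ is odd, this proves \eqref{gauss}.

Finally, \eqref{Gformula} follows from $c\cdot\xi-a|\xi|^2=(|c|^2-|\eta|^2)/(4a)$ and $1-ad=-bq$.
\end{proof}

We use a smooth substitute for the Farey dissection, in the spirit of the delta method \cite{DFI,HB}.

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
For $\rho>0$ let
\[
H(\rho)=\sum_{k\neq0}\big(e^{-\pi k^2\rho^2/2}-2e^{-2\pi k^2\rho^2}\big)=1+\frac{\sqrt2}\rho\sum_{k\neq0}\big(e^{-2\pi k^2/\rho^2}-e^{-\pi k^2/(2\rho^2)}\big),
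\]
the second expression being obtained by Poisson summation. Thus $H$ extends to an even Schwartz function with $H(0)=1$.

The dual of a planar lattice of covolume one is a rotated copy of the lattice. Poisson summation therefore shows that $e^{-\pi|\lambda|^2/2}-2e^{-2\pi|\lambda|^2}$ sums to zero over such a lattice. Hence $H(|\lambda|)$ sums to $1$ over its primitive vectors, taken up to sign. For the lattice $\{(q/R,R(qt-a)):a,q\in\Z\}$ this reads
\begin{equation}\label{partition}
\sum_{q\geq1}\ \sum_{\gcd(a,q)=1}H\Big(\frac qR\Big\langle T\Big(t-\frac aq\Big)\Big\rangle\Big)=1-H(R)\qquad(t\in\R),
\end{equation}
where $\langle y\rangle=\sqrt{1+y^2}$.

We have $\cN=\int\widehat\psi(t)e(-tT)\Theta(t)\,dt$, where $\Theta(t)=\sum_vw((v-\xi)/R)\,e(t|v-\xi|^2)$. Put
\[
J(y,z)=e(-y)\int_{\R^4}w(u)\,e(y|u|^2+z\cdot u)\,du .
\]
Let $t=a/q+y/T$. We expand $|v-\xi|^2=|v|^2-\zeta\cdot v+|\xi|^2$ in the factor $e(a|v-\xi|^2/q)$ and apply Poisson summation in residue classes modulo $q$. This gives
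\[
e(-tT)\Theta(t)=T^2\sum_{c\in\Z^4}\frac{G(a,q,c)}{q^2}\,e\Big(-\frac{aT}q\Big)J\Big(y,\frac{R(c-a\zeta)}q\Big).
\]
Now insert \eqref{partition} into the integral for $\cN$. Since $\cN\ll T^2$ and $H(R)\ll R^{-A}$, we obtain \eqref{expansion} with
\begin{equation}\label{defW}
W(x_1,x_2,\eta)=\int_\R\widehat\psi\Big(\frac{x_1}{x_2}+\frac yT\Big)H\big(x_2\langle y\rangle\big)\,J\Big(y,\frac\eta{x_2}\Big)dy .
\end{equation}
The estimates below justify the interchange of sums and integral.

The function $J$ and each of its derivatives in $z$ are
\begin{equation}\label{Jbound}
\ll\langle y\rangle^{-2}\big(1+|z|/\langle y\rangle\big)^{-A}.
\end{equation}
Indeed, the bound $O(\langle y\rangle^{-2})$ follows from Parseval's identity, because the Fourier transform of $e(y|u|^2)$ has modulus $(2|y|)^{-2}$. When $|z|$ exceeds a large multiple of $\langle y\rangle$, integration by parts gives $O(|z|^{-A})$.

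Put $\rho=x_2\langle y\rangle$. For $x_2\geq1/R$ we have $x_2\leq\rho$, $|y|/T\leq\rho$ and $1+|\eta|\leq(1+\rho)(1+|\eta|/\rho)$. By \eqref{psihat}, \eqref{Jbound} and the rapid decay of $H$, the integrand in \eqref{defW} is therefore
\[
\ll\Big(\langle y\rangle+\frac{|\eta|}{x_2}\Big)^{-2}\Big(1+|\eta|+x_2+\frac{|x_1|}{Xx_2}\Big)^{-A}.
\]
This gives \eqref{W1}.

Next, $H(\rho)-1\ll\min(1,\rho^2)$, so replacing $H$ by $1$ in \eqref{defW} costs $O(x_2)$. Removing $y/T$ from the argument of $\widehat\psi$ then costs $O(T^{-1}\log T)=O(x_2)$. Fourier inversion in the variable $|u|^2$ shows that $\int J(y,z)\,dy=\pi^2\int w(u)e(z\cdot u)\,d\sigma(u)$, and \eqref{W2} follows.

For the last assertion we differentiate \eqref{defW} under the integral sign. In the stated region, the derivatives of order $k\geq1$ of $x_1/x_2$ and $\eta/x_2$ are $O_k(Y^{k+2})$, and those of $H(x_2\langle y\rangle)$ are $O_k(Y^k)$. The claim now follows from \eqref{psihat} and \eqref{Jbound}.
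\end{proof}

\section{Large denominators}\label{sec:large}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
The map $(a,c)\mapsto(-a,-c)$ conjugates $G(a,q,c)e(-aT/q)$, so we may assume that $x_1>0$ on the support of $V$. Since $Z^4\leq T$, the function
\[
V_1(x_1,x_2,\eta)=e\Big(-\frac{|\eta|^2}{4Tx_1x_2}\Big)V(x_1,x_2,\eta)
\]
satisfies the same hypotheses as $V$. It absorbs the last factor of \eqref{Gformula}. Below, $C$ denotes absolute constants, not always the same.

\medskip
{\bf Step 1: Pairs of close fractions.}
Write $S=\sum B(a/q)$, where $B(a/q)$ is the sum over $c$. Then $B(a/q)\ll Z^4$, and $B$ is supported on $O(TZ^2)$ fractions in $(0,Z^2]$. Let $L=Z^{23}\leq T$. Fix a real $\omega\in C_c^\infty((0,1))$ of integral one, and put $K(x)=\int\omega(t)\omega(t+x)\,dt$. We have
\[
S=\int_0^{2Z^2}\sum_{a/q}B(a/q)\,\frac TL\,\omega\Big(\frac TL\Big(t-\frac aq\Big)\Big)dt .
\]
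Cauchy's inequality gives
\begin{equation}\label{CS}
|S|^2\leq\frac{2Z^2T}L\sum_{\Delta\in\Z}S_\Delta,\qquad
S_\Delta=\sum_{aq'-a'q=\Delta}K\Big(\frac{\Delta T}{Lqq'}\Big)B(a/q)\overline{B(a'/q')}.
\end{equation}
Only $|\Delta|\leq LZ^2=Z^{25}$ contribute.

For given $a,q,\Delta$, the pairs $(a',q')$ differ by multiples of $(a,q)$, so $O(Z^2)$ of them lie in the support. Hence $S_\Delta\ll TZ^{12}$ for every $\Delta$. We will show that
\begin{equation}\label{goal}
S_\Delta\ll TZ^{-25}\qquad(Z^7\leq|\Delta|\leq Z^{25}).
\end{equation}
Then \eqref{CS} gives $|S|^2\ll T^2Z^{2-23}(Z^{19}+1)\ll T^2Z^{-2}$, as required. From now on $\Delta$ is fixed in the range of \eqref{goal}.

\medskip
{\bf Step 2: Reciprocity.}
For each $j$ coprime to $\Delta$ with $0\leq j<|\Delta|$, choose a matrix $g_j=\left(\begin{smallmatrix}j&k\\\Delta&l\end{smallmatrix}\right)\in\SL_2(\Z)$. Let $(a,q)$ and $(a',q')$ be primitive vectors with $aq'-a'q=\Delta$. If $\gamma\in\SL_2(\Z)$ has first column $(a,q)$, then $\gamma^{-1}$ maps $(a',q')$ to a primitive vector $(j,\Delta)$. The different choices of $\gamma$ shift $j$ by all multiples of $\Delta$. So such pairs of vectors correspond bijectively to pairs $(j,\gamma)$, the two vectors being the first columns of
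\[
\gamma=\begin{pmatrix}a&b\\q&d\end{pmatrix},\qquad\gamma'=\gamma g_j=\begin{pmatrix}a'&b'\\q'&d'\end{pmatrix}.
\]
The relations $a'=ja+\Delta b$ and $a=la'-\Delta b'$ give
\[
\frac ba=\frac1\Delta\Big(\frac{a'}a-j\Big),\qquad\frac{b'}{a'}=\frac1\Delta\Big(l-\frac a{a'}\Big).
\]
Put $\eta=c-a\zeta$ and $\eta'=c'-a'\zeta$. Since $a'c-ac'=a'\eta-a\eta'$, we obtain
\begin{equation}\label{reciprocity}
-\frac{b|c|^2}{4a}+\frac{b'|c'|^2}{4a'}=\frac{j|c|^2+l|c'|^2-2c\cdot c'}{4\Delta}-\frac{|a'\eta-a\eta'|^2}{4\Delta aa'}.
\end{equation}

We take $x_1=a/R$, $x_3=b/R$ and $\tau=q/a$ as variables. Then $x_2=q/R$, $x_1'=a'/R$ and $x_2'=q'/R$ are given by
\begin{equation}\label{coords}
x_2=x_1\tau,\qquad x_1'=jx_1+\Delta x_3,\qquad x_2'=x_1'\tau+\frac\Delta{Tx_1}.
\end{equation}
By \eqref{Gformula} and \eqref{reciprocity},
\begin{equation}\label{SDelta}
S_\Delta=\sum_j\sum_\gamma\sum_{c,c'\in\Z^4}P_j(\gamma,c,c')\;U_j\Big(\frac aR,\frac bR,\frac qa;\,c-a\zeta,\,c'-a'\zeta\Big).
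\end{equation}
Here
\[
P_j(\gamma,c,c')=\nu(\gamma,c)\,\overline{\nu(\gamma g_j,c')}\;e\Big(\frac{j|c|^2+l|c'|^2-2c\cdot c'}{4\Delta}\Big)
\]
is bounded, and depends only on $\gamma$ modulo $4$ and on $c,c'$ modulo $4\Delta$. The second factor is the smooth function
\begin{multline}\label{defU}
U_j(x_1,x_3,\tau;\eta,\eta')=e\Big(-\frac\Delta{x_2x_2'}\Big)\,e\Big(-\frac{|x_1'\eta-x_1\eta'|^2}{4\Delta x_1x_1'}\Big)\\
\times K\Big(\frac\Delta{Lx_2x_2'}\Big)V_1(x_1,x_2,\eta)\,\overline{V_1(x_1',x_2',\eta')}.
\end{multline}
On its support $x_1,x_1',x_2,x_2'\in[Z^{-1},Z]$, and so $|x_3|\leq2Z$ and $|\tau|\leq Z^2$. Its partial derivatives of order at most $14$ are $O(Z^C)$.

\medskip
{\bf Step 3: Averaging over $\tau$.}
Fix $j$, the class of $\gamma$ modulo $4$, and the classes $c_0,c_0'$ of $c,c'$ modulo $4\Delta$. There are $O(Z^C)$ choices, and $P_j$ is constant on each. By Poisson summation, the sum of $U_j$ over $c,c'$ in these classes is
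\begin{equation}\label{poissonc}
\frac1{(4\Delta)^8}\sum_{\mu,\mu'\in(4\Delta)^{-1}\Z^4}e\big(\mu\cdot(c_0-a\zeta)+\mu'\cdot(c_0'-a'\zeta)\big)\,\widehat U_j\Big(\frac aR,\frac bR,\frac qa;\mu,\mu'\Big),
\end{equation}
with the Fourier transform taken in $(\eta,\eta')$. As $a'=ja+\Delta b$, each exponential is a constant times $e(\alpha a+\beta b)$ for some real $\alpha,\beta$. Moreover
\[
\big\|\widehat U_j(\,\cdot\,;\mu,\mu')\big\|_{C^4}\ll Z^C(1+|\mu|+|\mu'|)^{-10}.
\]

We sum over $\gamma$ by applying Lemma~\ref{lem:matrices}, with $M=2Z^2$, to each term of \eqref{poissonc}. The errors add up to $O(Z^CR^{5/3})$. In the main terms we reverse the Poisson summation. This produces a sum of values of $\int U_j\,d\tau$ over $O(TZ^C)$ quadruples $(a,b,c,c')$. Therefore
\begin{equation}\label{afterweil}
S_\Delta\ll Z^CR^{5/3}+TZ^C\sup\Big|\int_\R U_j(x_1,x_3,\tau;\eta,\eta')\,d\tau\Big|,
\end{equation}
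where the supremum is over $j,x_1,x_3,\eta,\eta'$.

\medskip
{\bf Step 4: The oscillatory integral.}
Fix all variables except $\tau$. The second exponential in \eqref{defU} is then constant, and the first is $e(-\Delta g(\tau))$ with $g=1/(x_2x_2')$. By \eqref{coords}, $x_2$ and $x_2'$ are affine functions of $\tau$ with positive slopes $x_1$ and $x_1'$. Put $u=x_1/x_2+x_1'/x_2'$. On the support we have
\[
Z^{-2}\leq u\leq2Z^2,\qquad g\geq Z^{-2},\qquad g'=-ug,\qquad g^{(k)}\ll_ku^kg .
\]
It follows that $(1/g')^{(k)}\ll_kZ^{4+2k}$.

The $k$th derivative in $\tau$ of the second line of \eqref{defU} is $O_k(Z^{2k})$; for the factor $K$ we use that $|\Delta|g/L\leq1$ on its support. Each integration by parts therefore gains a factor $Z^6/|\Delta|\leq Z^{-1}$, and the supremum in \eqref{afterweil} is $O(Z^{-A})$.

Taking $A$ large, and then $\delta_1$ so small that $Z^{C+25}\leq R^{1/3}$, we obtain \eqref{goal}.
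\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
By \eqref{W1}, inserting the factor $\chi(x_2/X)\chi(x_1/X^3)\chi(|\eta|/X)$ changes $\cE$ by $O(X^{-A})$. Since $\sum_c|W|\ll1$, inserting also $1-\chi(Y^2x_1)$ changes it by
\[
\ll\frac R{Y^2}\sum_{q\geq R/Y}\frac1{q^2}\ll\frac1Y .
\]
Let $V$ be the product of $(Yx_2)^{-2}(1-\chi(Yx_2))W$ with these four cutoffs. By Proposition~\ref{prop:expansion}, $V$ satisfies the hypotheses of Proposition~\ref{prop:large} with $Z=Y^3=X^{51}$. The modified sum equals $Y^2S/T$, which is $O(1/Y)$.
\end{proof}

\section{Small denominators}\label{sec:small}

We first record the properties of the singular series. Let $\fS_2(n)=\sum_{i\geq0}A_{2^i}(n)$ if $r$ is odd, and $\fS_2(n)=1$ if $r$ is even. By Lemma~\ref{lem:gauss}, $|A_q(n)|\leq4/q$ whenever $\gcd(q,r)=1$, so this series converges uniformly.

\begin{lem}\label{lem:series}
Let $m=m(n)>0$. Then $0\leq\fS_2(n)\leq5$, and
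\begin{equation}\label{product}
\fS(n)=\fS_2(n)\,\beta_r\sum_{\substack{k\mid m\\\gcd(k,2r)=1}}\frac1k,\qquad\text{where}\quad\frac1{\beta_r}=\sum_{\gcd(k,2r)=1}\frac1{k^2}.
\end{equation}
Moreover $\sum_{\gcd(q,r)=1}q^{1/2}|A_q(n)|\ll_\epsilon m^\epsilon$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
For odd $r$, the partial sum $\sum_{i\leq I}A_{2^i}(n)$ is $2^{-3I}$ times the number of solutions of $f(v)\equiv n\pmod{2^I}$. So it is non-negative, and it is at most $1+\sum_{i\geq1}4\cdot2^{-i}=5$.

The function $q\mapsto A_q(n)$ is multiplicative. For $q$ coprime to $2r$, completing the square gives a Ramanujan sum:
\[
A_q(n)=\frac1{q^2}\sum_{\substack{j\bmod q\\\gcd(j,q)=1}}e\Big(-\frac{j\,\overline{4r}\,m}q\Big)=\frac1{q^2}\sum_{k\mid\gcd(q,m)}k\,\mu(q/k),
\]
where $\mu$ is the M\"obius function. The remaining assertions follow by summing over $q$ and using the divisor bound.
\end{proof}

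\begin{proof}[Proof of Proposition~\ref{prop:small}]
All terms of $\cM$ have $q\leq2R/Y$. By \eqref{W1}, we may restrict to $|a|\leq X^2q$ with an error $O(X^{-A})$.

\medskip
{\bf Case 1: No resonance.}
If $a=0$ then $q=1$. By \eqref{W2}, the term $c=0$ gives the main term of \eqref{nonres} up to $O(1/R)$. By \eqref{W1}, the terms $c\neq0$ contribute $O(1/R)$.

For $a\neq0$ we use $\sum_c|W|\ll(1+R\|a\zeta\|/q)^{-1}$. Let $Q\leq4R/Y$ be a power of two, and put
\[
\epsilon=\frac{X^4Q}R,\qquad\cA=\{1\leq a\leq X^2Q:\ \|a\zeta\|<\epsilon\}.
\]
The terms with $a\neq0$ and $Q/2<q\leq Q$ contribute $O(X^{-2}+|\cA|/Q)$. There are $O(\log R)$ values of $Q$, so it suffices to prove that $|\cA|\leq Q/X^2$.

Suppose otherwise. Then two consecutive elements of $\cA\cup\{0\}$ differ by some $r<X^4$, and $\rho=\|r\zeta\|<2\epsilon<1/4$. We claim that $\rho/r\leq8X^6/R$. We may assume that $\rho>0$.

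Divide the integers in $[1,X^2Q]$ into at most $r+4\rho X^2Q$ progressions of difference $r$, each with at most $\lfloor1/(2\rho)\rfloor$ terms. If two elements of $\cA$ in one progression differ by $kr$ with $k>0$, then $k\rho=\|kr\zeta\|<2\epsilon$. So each progression contains at most $1+2\epsilon/\rho\leq4\epsilon/\rho$ elements of $\cA$, and
\[
\frac Q{X^2}<\frac{4r\epsilon}\rho+16\epsilon X^2Q .
\]
Since $\epsilon\leq4X^{-13}$, the last term is at most $Q/(2X^2)$. Hence $\rho/r\leq8\epsilon X^2/Q=8X^6/R$, as claimed. After cancelling a common factor we obtain a resonance, which is a contradiction.

\medskip
{\bf Case 2: A resonance $(p,r)$.}
In our range $|a\theta|\leq2X^9/Y\leq1/(2r)$. So $|c-a\zeta|\geq1/(2r)$ unless $c=ap/r$. By \eqref{W1}, the terms with $c\neq ap/r$ contribute
\[
\ll\sum_{q\leq2R/Y}\frac{X^2q}{q^2}\cdot\frac{rq}R\ll\frac{X^2r}Y\leq X^{-8}.
\]

The other terms have $a=jr$, $c=jp$ and $\eta=-jr\theta$, where $j\in\Z$ and $\gcd(jr,q)=1$. We apply \eqref{W2} to them, with total error $O(X^2/Y)$, and then drop the restriction on the size of $j$ by \eqref{psihat}. Since $c\cdot\xi-a|\xi|^2=-jf(\xi)$, this shows that, up to $O(X^{-8})$, the sum $\cM$ equals
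\[
\pi^2\int_{S^3}w(u)\sum_{\gcd(q,r)=1}\frac{\chi(Yq/R)}{q^4}\sum_{\substack{j\in\Z\\\gcd(j,q)=1}}\ \sum_{v\bmod q}e\Big(\frac{j(f(v)-s(u))}q\Big)\widehat\psi\Big(\frac{jr}q\Big)d\sigma(u).
\]
For each class $j_0$ modulo $q$, Poisson summation gives
\[
\sum_{j\equiv j_0\,(q)}\widehat\psi\Big(\frac{jr}q\Big)e\Big(-\frac{js}q\Big)=\frac1r\sum_{n\in\Z}\psi\Big(\frac{n-s}r\Big)e\Big(-\frac{j_0n}q\Big).
\]
We thus arrive at the main term of \eqref{res}, with $\sum_{\gcd(q,r)=1}\chi(Yq/R)A_q(n)$ in place of $\fS(n)$. By Lemma~\ref{lem:series} and Remark~\ref{rem:size}, the two differ by $O_\epsilon((Y/R)^{1/2}R^\epsilon)=O(X^{-1})$. Only $O(r)$ values of $n$ occur for each $u$, so the proof is complete.
\end{proof}

\section{Short averages of the singular series}\label{sec:series}

The sum in \eqref{res} has $O(r)$ terms, while $m(n)$ may be arbitrarily large in terms of $r$. The next lemma measures the effect of unusually large values of $\fS(n)$.

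We use the following observation. For $i\geq1$, the function $A_{2^i}(n)$ is a linear combination of characters $e(-jn/2^i)$ with $j$ odd. Hence
\begin{equation}\label{meanzero}
\sum_{l=1}^{2^i}A_{2^i}(n+kl)=0\qquad(n\in\Z,\ k\text{ odd}).
\end{equation}

\begin{lem}\label{lem:average}
Fix a continuous $\psi\geq0$ supported in $[-h_0,h_0]$. Let $M\geq16$ and $s\in\R$, and suppose that $0<m(n)\leq M$ whenever $|n-s|\leq h_0r$. Then, as $r\to\infty$, uniformly in $p,s,M$,
\begin{equation}
-o(1)\leq\frac1r\sum_n\fS(n)\,\psi\Big(\frac{n-s}r\Big)-\int_\R\psi\leq o(1)+O\Big(\frac{\varphi(r)}{r^2}\log\log M\Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{product}, the average equals $\beta_r\sum_{\gcd(k,2r)=1}F_k/k$, where
\[
F_k=\frac1r\sum_{n:\ k\mid m(n)}\fS_2(n)\,\psi\Big(\frac{n-s}r\Big)\geq0 .
\]
The condition $k\mid m(n)$ defines a single class modulo $k$. By \eqref{meanzero}, the uniform convergence of $\fS_2$ and the uniform continuity of $\psi$, we have $F_k=k^{-1}\int\psi+o(1)$ for each fixed $k$. So, for fixed $k_0$, the terms $k\leq k_0$ contribute $\int\psi+O(1/k_0)+o(1)$. The other terms are non-negative, and the lower bound follows.

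For $k_0<k\leq r$ we have $F_k\ll1/k$, and these terms contribute $O(1/k_0)$. For $k>r$ we have $F_k\ll1/r$, and $F_k=0$ unless $k$ divides
\[
\Pi=\prod_{|n-s|\leq h_0r}m(n)\leq M^{O(r)}.
\]
The classical bound $n/\varphi(n)\ll\log\log(3n)$ gives
\[
\frac1r\sum_{\substack{k\mid\Pi\\\gcd(k,r)=1}}\frac1k\leq\frac{\varphi(r)}{r^2}\cdot\frac{r\Pi}{\varphi(r\Pi)}\ll\frac{\varphi(r)}{r^2}\big(\log r+\log\log M\big).
\]
Since $k_0$ is arbitrary, this proves the upper bound.
\end{proof}

\section{Proof of Theorems~\ref{thm:lower}, \ref{thm:criterion} and~\ref{thm:power}}\label{sec:proofs}

Now fix $\xi\notin\Q^4$. If $(p,r)$ is a resonance at $T$, then
\begin{equation}\label{close}
\|r\zeta\|\leq X^{14}/R\leq R^{-1/2}.
\end{equation}
Since $\zeta\notin\Q^4$, the denominators of resonances tend to infinity with $T$. In the first two proofs we take $\delta=\delta_0$, and $w,\psi$ independent of $T$.

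\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $w$ and $\psi$ with values in $[0,1]$, supported in the open cone over $\cD$ and in $(-h,h)$ respectively. Then $N(T,h,\cD)\geq\cN$. Theorem~\ref{thm:uniform} and the lower bound in Lemma~\ref{lem:average} give
\[
\liminf_{T\to\infty}\frac{\cN}T\geq\pi^2\int_{S^3}w\,d\sigma\int_\R\psi .
\]
The right-hand side can be made arbitrarily close to $2\pi^2h\,\sigma(\cD)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We have $\Lambda_\zeta(r)\leq4\Lambda_\xi(2r)$. Also $\Lambda_\xi(r)\leq\Lambda_\zeta(r)+1/r$, because $\|r\zeta\|\leq2\|r\xi\|$. So (ii) is equivalent to $\Lambda_\zeta(r)\to0$.

Assume this. For a resonance at $T$, \eqref{close} gives
\[
\frac{\varphi(r)}{r^2}\log\log R^3\leq\Lambda_\zeta(r)+O(1/r)\to0 .
\]
Theorem~\ref{thm:uniform}, Remark~\ref{rem:size} and Lemma~\ref{lem:average} now show that $\cN/T\to\pi^2\int w\,d\sigma\int\psi$ for all non-negative $w$ and $\psi$. Taking $w=1$ near $S^3$ and approximating the indicator of $(-h,h)$ from above and below, we obtain (i). The assertion about $\cD$ follows from (i) and Theorem~\ref{thm:lower}, applied to the interiors of $\cD$ and of its complement.

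Conversely, suppose that $\Lambda_\zeta(r)\geq\lambda>0$ for infinitely many $r$. Along this sequence $\epsilon=\|r\zeta\|=|r\zeta-p|$ tends to zero. Cancelling a common factor of $p$ and $r$ does not decrease $\Lambda_\zeta(r)$ and does not increase $\epsilon$. We may therefore assume that $\gcd(p_1,\ldots,p_4,r)=1$. Note that $r\leq\lambda^{-1}\log\log(3/\epsilon)$.

Let $P$ be the product of the primes $\ell\leq\frac12\log(1/\epsilon)$ that do not divide $2r$. Chebyshev's bound $\prod_{\ell\leq x}\ell\leq4^x$ gives $P\leq1/\epsilon$. For small $\epsilon$, Mertens' theorem gives
\begin{equation}\label{mertens}
\sum_{k\mid P}\frac1k\gg\frac{\varphi(r)}r\log\log\frac3\epsilon\geq\lambda r,
\end{equation}
with an absolute implied constant.

The integers $n$ with $P\mid m(n)$ form one class modulo $P$. Among any eight consecutive members of this class there is one with $\fS_2(n)\geq\frac12$. This is clear for even $r$. For odd $r$, the sum $\sum_{i\leq3}A_{2^i}(n)$ has mean $1$ over the eight members by \eqref{meanzero}, and the rest of the series is at most $\frac12$ in absolute value. Choose such an $n$ with $r/\epsilon\leq n\leq(r+8)/\epsilon$. By \eqref{product} and \eqref{mertens}, $\fS(n)\gg\lambda r$.

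Put $T=(n-f(\xi))/r$. Since $f(\xi)/r$ is bounded, $T\asymp1/\epsilon$. Hence $(p,r)$ is a resonance at $T$ once $\epsilon$ is small, and $(n-s(u))/r=-R\,\theta\cdot u\to0$ uniformly in $u\in S^3$.

Given $h>0$, choose $w,\psi$ with values in $[0,1]$ such that $w=1$ near $S^3$, $\psi=1$ near $0$, and $\psi$ is supported in $(-h,h)$. All terms in \eqref{res} are non-negative. Keeping only the chosen $n$, we find that
\[
\limsup_{T\to\infty}\frac{N(T,h)}T\geq c_1\lambda,
\]
where $c_1>0$ is absolute. This contradicts (i) when $2\pi^2h<c_1\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Choose $\delta\leq\delta_0$ with $\delta(14+7\kappa)<1$. A resonance would give
\[
X^{-7\kappa}\ll\|2r\xi\|\leq X^{14}/R,
\]
which is impossible for large $T$. So \eqref{nonres} applies. Take $w=1$ near $S^3$ and $h_0=2$. For $0<h\leq1$, the indicator of $(-h,h)$ lies between two smooth functions $\psi_\pm$ with $\psi_\pm^{(k)}\ll_kX^k$ and $\int\psi_\pm=2h+O(1/X)$, uniformly in $h$. Therefore $N(T,h)=2\pi^2hT+O(T/X)$, which is the assertion with $\delta(\kappa)=\delta/2$.
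\end{proof}

\end{document}
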